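# Operations on Cyclic Homology and the Alexander–Whitney Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of Khalkhali's products on the cyclic complex of a homotopy Gerstenhaber algebra. The Alexander–Whitney map commutes with Connes' operator once its target is truncated to a product of $X$ complexes. For a free algebra, adding one explicit boundary makes it descend to the $X$ complex of the source. The argument works in every characteristic.

## 1. Introduction

The purpose of this note is to give an elementary proof of the main theorem of Khalkhali [6, Theorem 8]. That theorem associates to a homotopy Gerstenhaber algebra $V$ natural morphisms of supercomplexes
$$\hat X(BV)\otimes \hat X(BV)\to \hat X(BV),\qquad \hat X(BV)\otimes \hat X(BV_0)\to \hat X(BV_0).$$
Here $BV$ is the bar construction and $\hat X$ is the periodic $X$ complex. The morphisms extend the products $\cup$ and $\cup_1$ that the braces define on the bar constructions.

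For Hochschild cochains, Nest and Tsygan [7] wrote down operations of this kind and checked them term by term. In [11] they are extended to an $A_\infty$ structure by a computation with brace operations. Khalkhali's idea, which we keep, is to start instead from an arbitrary morphism of DG coalgebras $C\otimes D\to BA$. His proof passes through a larger complex $X^2$. It uses Puschnigg's Künneth map [9], a deformation retraction built from a connection, and two applications of the perturbation lemma.

We replace these steps by two observations. First, the ordinary Alexander–Whitney map $P$ commutes with Connes' operator after projection to a product of $X$ complexes. Its cyclic corrections [1,5,8] are therefore unnecessary. Second, on a free algebra there is a one-line formula for an operator $h$ such that $P+\partial h+h\partial$ vanishes on forms of degree at least two. This sum is automatically a chain map, so it factors through the $X$ complex. No Künneth theorem, retraction or perturbation is used, and nothing has to be computed with the bar differential. The operator $h$ comes from the standard primitive of the cocycle $dx\,dy$ on a free algebra, which we take from Cuntz and Quillen [2].

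One point in [6] needs correction. The construction of the second map uses an identity, (1) below, which holds for Hochschild cochains but does not follow from the axioms. Without it there may be no chain map extending $\cup_1$ (Example 6). We obtain the first map for every $V$, and the second in every case in which the formulas of [6] define a chain map. In the remaining cases we obtain it with values in the complex of a canonical quotient of $V_0$.

Section 2 recalls the products on the bar construction, and Section 3 proves the theorem. Section 4, which is not needed for the proof, contains explicit formulas, a comparison with the maps of [6], and the counterexample.

## 2. Homotopy Gerstenhaber algebras

We work over a field $k$, with differentials of degree $+1$. The bar construction of a DG algebra $(V,\delta)$, not necessarily unital, is the tensor coalgebra
$$BV=\bigoplus_{n\ge0}V[1]^{\otimes n}$$
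with differential $b'+\delta$, where $b'$ multiplies adjacent letters. A coalgebra morphism into $BV$ is determined by its one-letter component, and so is a coderivation along such a morphism. The commutator of a coalgebra morphism with the differentials is such a coderivation. Compatibility with the differentials can therefore be tested on the one-letter component.

A *homotopy G algebra* [4] is a DG algebra $V$ with braces $x\{y_1,\dots,y_n\}$ of degree $-n$, where $x\{\,\}=x$, subject to axioms that can be stated as follows. Let
$$\cup:BV\otimes BV\to BV$$
be the coalgebra morphism whose one-letter component is
$$1\otimes(y)\mapsto y,\qquad (x)\otimes(y_1,\dots,y_n)\mapsto x\{y_1,\dots,y_n\},$$
and zero on all other pairs of words. The higher pre-Jacobi identities express the associativity of $\cup$. The two remaining axioms are the one-letter test above on $\alpha\otimes\beta$, for $\alpha$ of length one and of length two. For other lengths the test is trivially satisfied. Thus $\cup$ is a morphism of DG coalgebras.

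Suppose now that $V=\bigoplus_{i\ge0}V_i$, and give $V_0$ the zero differential. The projection $\pi:BV\to BV_0$ is a morphism of DG coalgebras, while the inclusion $BV_0\subset BV$ is only a morphism of coalgebras. Put
$$\cup_1:BV\otimes BV_0\to BV_0,\qquad \alpha\cup_1\beta=\pi(\alpha\cup\beta).$$
Consider the identity
$$\sum_{i=0}^{p}(-1)^i\,x\{a_0,\dots,\delta a_i,\dots,a_p\}=0\qquad(p\geq 0,\ x\in V_p,\ a_i\in V_0),\tag{1}$$
and let $I\subset V_0$ be the two-sided ideal generated by its left sides. We have $I=0$ whenever the braces of each $x\in V_p$ vanish on more than $p$ arguments. This is the case for Hochschild cochains, and more generally for any operad with multiplication.

**Lemma 1.** *The map $BV\otimes BV_0\to B(V_0/I)$ induced by $\cup_1$ is a morphism of DG coalgebras. The map $\cup_1$ itself is one if and only if $I=0$.*

*Proof.* Since $\pi$ and $\cup$ commute with the differentials, the commutator of $\cup_1$ with the differentials is $\alpha\otimes\beta\mapsto\pm\pi(\alpha\cup\delta\beta)$. Its one-letter component vanishes unless $\alpha=(x)$. If $x\in V_p$, it also vanishes for degree reasons unless $\beta=(a_0,\dots,a_p)$. In that case it is the left side of (1), up to sign. ∎

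## 3. Operations on the $X$ complex

For a unital DG algebra $(R,\delta)$, let $\Omega^nR=R\otimes(R/k)^{\otimes n}$. We write its elements as $(x_0,\dots,x_n)$ or $x_0dx_1\cdots dx_n$. In low degrees the Hochschild and Connes operators are
$$b(x,y)=[x,y],\qquad b(x,y,z)=(xy,z)-(x,yz)+(zx,y),$$
$$Bx=(1,x),\qquad B(x,y)=(1,x,y)-(1,y,x).$$
We keep the form degree $n$ separate from the internal degree $|\cdot|$. Every permutation of elements carries the Koszul sign of their internal degrees, which we do not display. The total degree is the internal degree minus $n$. With $u$ a variable of degree $2$, the total differential is
$$\partial=b+uB+(-1)^n\delta\quad\text{on }\Omega^nR[u].\tag{2}$$

The $X$ complex [3,10] is the quotient
$$X(R)[u]=\Omega R[u]\,\big/\,\big(\Omega^{\ge2}R[u]+\partial\,\Omega^{\ge2}R[u]\big).\tag{3}$$
Thus $X_0(R)=R$ and $X_1(R)=\Omega^1R/b\Omega^2R=\Omega^1R/[R,\Omega^1R]$. In $X_1(R)$ we have
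$$x\,d(yz)=xy\,dz+zx\,dy.\tag{4}$$

The complex $X(C)$ of a counital DG coalgebra is defined by reversing the arrows. So $X_0(C)=C$, and $X_1(C)$ is the cocommutator subspace of $\Omega^1C$. The supercomplex $\hat X(C)$ is obtained from the graded Laurent series $X(C)((u))$ by using $u$ to identify degrees of equal parity. For an ungraded algebra $A$, Quillen [10] showed that $\hat X(BA)$ is the periodic cyclic complex of $A$, apart from the summand spanned by the empty word.

It is easier to compute with algebras, so we shall transpose. Graded linear duality is an exact anti-equivalence from graded vector spaces to graded linearly compact spaces. It takes tensor products to completed tensor products, and $X(C)$ to $X(C^*)$. On the dual side, all tensor products below are completed and all maps are continuous. Identities can then be checked on pure tensors.

Let $S$ and $T$ be unital DG algebras, and put
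$$Y_n=\bigoplus_{p+q=n}X_p(S)\otimes X_q(T).$$
Let $b$ act on $Y$ as $b\otimes1+(-1)^p\,1\otimes b$, and likewise for $B$, and define $\partial$ by (2). The usual sign $(-1)^{q|\xi|}$ on $\xi\otimes\eta\in X_p\otimes X_q$ identifies $Y[u]$ with the tensor product over $k[u]$ of the two total complexes.

The maps $d'=d\otimes1$ and $d''=1\otimes d$ are derivations from $S\otimes T$ to $\Omega S\otimes\Omega T$. The projection
$$\natural:\Omega^1S\otimes\Omega^1T\to Y_2$$
satisfies $\natural(xm)=\natural(mx)$ for $x\in S\otimes T$. For $x=s_0\otimes t_0$, $y=s_1\otimes t_1$ and $z=s_2\otimes t_2$, put
$$
\begin{aligned}
P(x)&=x,\\
P(x,y)&=s_0ds_1\otimes t_0t_1+s_1s_0\otimes t_0dt_1,\\
P(x,y,z)&=s_2s_0ds_1\otimes t_0t_1dt_2=\natural(x\,d'y\,d''z),
\end{aligned}
$$
and let $P=0$ on higher forms. This is the Alexander–Whitney map followed by the projection to $Y$.

**Lemma 2.** *The map $P:\Omega(S\otimes T)\to Y$ commutes with $\delta$, $b$ and $B$.*

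*Proof.* The assertion for $\delta$ is clear. For $b$ it is classical, and is checked using (4) and the Leibniz rule:
$$
\begin{aligned}
bP(x,y)&=[s_0,s_1]\otimes t_0t_1+s_1s_0\otimes[t_0,t_1]=[x,y],\\
Pb(x,y,z)&=[s_2s_0,s_1]\otimes t_0t_1dt_2-s_2s_0ds_1\otimes[t_0t_1,t_2]=bP(x,y,z),\\
Pb(x,y,z,v)&=\natural\, x\big(y\,d'z\,d''v-d'(yz)\,d''v+d'y\,d''(zv)-d'y\,(d''z)\,v\big)=0.
\end{aligned}
$$
For $B$ we have $PBx=ds_0\otimes t_0+s_0\otimes dt_0=BPx$, and by (4),
$$
\begin{aligned}
BP(x,y)&=d(s_1s_0)\otimes t_0dt_1-s_0ds_1\otimes d(t_0t_1)\\
&=s_1ds_0\otimes t_0dt_1-s_0ds_1\otimes t_1dt_0=PB(x,y).
\end{aligned}
$$
All remaining identities take values in $Y_n$ with $n\ge3$, which is zero. ∎

**Theorem 3.** *Let $C$ and $D$ be DG coalgebras, and let $A$ be a DG algebra. Every morphism of DG coalgebras $g:C\otimes D\to BA$ extends naturally to a $k[u]$-linear chain map of degree zero*
$$X(C)[u]\otimes_{k[u]}X(D)[u]\to X(BA)[u],$$
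*and hence to a morphism of supercomplexes $\hat X(C)\otimes\hat X(D)\to\hat X(BA)$.*

*Proof.* Put $S=C^*$, $T=D^*$ and $W=(A[1])^*$. Then $R=(BA)^*=\prod_nW^{\otimes n}$ is the completed tensor algebra on $W$, and $f=g^*:R\to S\otimes T$ is a morphism of DG algebras. We suppress $f$ from the notation, so that Lemma 2 gives a chain map $P:\Omega R[u]\to Y[u]$.

Define $\varphi:R\to\Omega^1S\otimes\Omega^1T$ on words in $W$ by
$$\varphi(w_1\cdots w_n)=\sum_{i<j}w_1\cdots(d'w_i)\cdots(d''w_j)\cdots w_n.$$
This defines a continuous map, because the operation $R\to R\otimes W\otimes R\otimes W\otimes R$ of singling out two letters is the transpose of concatenation. In a product of words $yz$, the two chosen letters lie both in $y$, both in $z$, or one in each. Therefore
$$\varphi(yz)=\varphi(y)\,z+y\,\varphi(z)+d'y\,d''z.$$

Define $h:\Omega R\to Y$ by $h(x,y)=\natural(x\varphi(y))$ on $\Omega^1R$, and by zero in all other form degrees. It is well defined since $\varphi(1)=0$, and
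$$hb(x,y,z)=\natural\,x\big(y\varphi(z)-\varphi(yz)+\varphi(y)z\big)=-P(x,y,z).\tag{5}$$
Now consider the chain map
$$F=P+\partial h+h\partial.$$
On $\Omega^2R$ it equals $P+hb$, which is zero by (5). On higher forms each of its three terms is zero. Being a chain map, $F$ also kills $\partial\,\Omega^{\ge2}R[u]$. By (3), it descends to a chain map
$$F:X(R)[u]\to Y[u].$$

Its transpose is the required map. Since $h$ takes values in $Y_2$, the $Y_0$-component of $F$ is $f$ on $X_0(R)$ and zero on $X_1(R)$. Hence the transpose restricts to $g$ on $C\otimes D$. The formulas for $P$ and $h$ involve no choices, so they are natural for morphisms of $C$, $D$ and $A$ compatible with $g$. Finally, a $k[u]$-bilinear chain map extends to Laurent series. ∎

Applying Theorem 3 to $\cup$ and to the morphism of Lemma 1 gives the main result.

**Theorem 4.** *For every homotopy G algebra $V$, the product $\cup$ extends to a natural morphism of supercomplexes*
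$$\hat X(BV)\otimes\hat X(BV)\to\hat X(BV).$$
*If $V$ is nonnegatively graded, then $\cup_1$ induces a natural morphism $\hat X(BV)\otimes\hat X(BV_0)\to\hat X(B(V_0/I))$. In particular, whenever $\cup_1$ commutes with the differentials, it extends to a natural morphism*
$$\hat X(BV)\otimes\hat X(BV_0)\to\hat X(BV_0).$$

## 4. Explicit operations on the cyclic bicomplex

The space $X_1(R)$ is identified with $R\otimes W$ by $r\otimes w\mapsto r\,dw$. Since $\varphi(w)=0$, the map of Theorem 3 is
$$F(r)=r+u\,\natural\varphi(r),\qquad F(r\,dw)=P(r,w)-(-1)^{|r|}\,\natural\big(r\,\varphi(\delta w)\big).\tag{6}$$
Only the quadratic part of $\delta w$ contributes, and this is the transpose of the multiplication of $A$. The formulas are polynomial in $u$. They therefore also give operations on the Hochschild complex ($u=0$), on the negative cyclic complex, and on the direct sum totalization ($u=1$).

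In [6, Theorem 9] the second pairing is stated for the product of the spaces of chains over all word lengths. Our map extends to this completion too. By the definition of $\cup$, each $f(w)$ has length at most one in $S$. By (6), an output of length $\ell$ therefore involves only components of the first argument of length at most $\ell+1$. These components contain finitely many homogeneous letters, and under $\cup_1$ a letter in $V_p$ absorbs exactly $p$ letters of the second argument. So only finitely many components of either argument contribute in length $\ell$.

The same reasoning applies to the first pairing when each $x\in V_p$ accepts at most $p$ arguments. For general $V$, even $\cup$ is undefined on the completion by length: for $y\in V_1$, the sum $\sum_n x\{y^{\otimes n}\}$ may have infinitely many nonzero terms.

We next compare our maps with those of [6], which require $2$ to be invertible. Exchanging the roles of $S$ and $T$ gives maps $P^{op}$, $h^{op}$ and $F^{op}$ with values in $Y[u]$. Write $\bar P=\frac12(P+P^{op})$, and similarly $\bar h$ and $\bar F$.

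**Proposition 5.** *The transpose of $\bar F$ is naturally chain homotopic to the map that [6, Theorem 6] associates to $g$.*

*Proof.* The exchange has sign $-1$ on $Y_2$, so
$$
\begin{aligned}
\bar P(x,y)&=\tfrac12\,s_0ds_1\otimes(t_0t_1+t_1t_0)+\tfrac12\,(s_0s_1+s_1s_0)\otimes t_0dt_1,\\
\bar P(x,y,z)&=\tfrac12\,s_2s_0ds_1\otimes t_0t_1dt_2-\tfrac12\,s_0s_1ds_2\otimes t_2t_0dt_1.
\end{aligned}
$$
This is the Künneth map used in [6]. There it is composed with a retraction onto $X$. As an endomorphism of $X^2$, that retraction differs from the identity by the boundary of a homotopy with a single component, between one-forms and two-forms.

After transposition and pullback to $\Omega R$, the map of [6] thus has the form $\bar P+\partial h_1+h_1\partial$, with a natural $h_1:\Omega^1R\to Y_2$. Both this map and $\bar F$ vanish on $\Omega^2R$, so $h_1b=-\bar P=\bar hb$ there. Hence $h_1-\bar h$ descends to $X(R)$ and is the required homotopy. ∎

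We finish with the role of (1). The pairing of [6] restricts to $\cup_1$ on $X_0\otimes X_0$, and sends $X_0\otimes X_1$ and $X_1\otimes X_0$ into $X_1$. If it is a chain map, the $X_0$-component of the chain map identity on $X_0\otimes X_0$ shows that $\cup_1$ commutes with the differentials. By Lemma 1, this forces (1). The following example shows that (1) can fail, contrary to [6, Lemma 7], and that no other extension of $\cup_1$ repairs the failure.

**Example 6.** Let $L=k[a]/(a^2)$ be the DG algebra with unit $e$, with $|a|=-1$ and $\delta a=e$. Put $V[1]=L$, so that $V_0=ka$ and $V_1=ke$. Give $V$ the zero product, let $x\{y\}$ be the product in $L$, and let the higher braces vanish. The axioms of a homotopy G algebra reduce to associativity and the Leibniz rule in $L$. However, $a\{\delta a\}=a\ne0$, so (1) fails.

One-letter words are primitive, so they are killed by the operator $X_0\to X_1$, which is the cocommutator. In $\hat X(BV)\otimes\hat X(BV_0)$ we therefore have
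$$\partial\big((a)\otimes(a)\big)=\pm(e)\otimes(a).$$
On the other hand,
$$(a)\cup_1(a)=(a,a)-(a,a)=0,\qquad (e)\cup_1(a)=(e\{a\})=(a)\ne0.$$
Hence no morphism of supercomplexes $\hat X(BV)\otimes\hat X(BV_0)\to\hat X(BV_0)$ extends $\cup_1$.
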